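\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pu}{\mathbb{P}_{\mathrm{univ}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Fl}{\mathrm{Fl}}

\title[Finite reducibility of dilogarithm identities]{Finite reducibility of dilogarithm identities in cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

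\begin{abstract}
Every period of a seed in a cluster algebra gives an identity for the Rogers dilogarithm. For any skew symmetrizable exchange matrix, we prove that this identity, including its constant term, is a finite integer combination of pentagon identities whose arguments are all subtraction-free. Consequently it holds for every solution of the pentagon identity on every semifield. More generally, we obtain such a reduction for all identities with subtraction-free arguments that satisfy the constancy condition.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the cluster algebras of Fomin and Zelevinsky \cite{FZ02,FZ07} belong to a semifield, and their mutations involve no subtraction. If mutations at $k_0,\dots,k_{\Omega-1}$ bring a seed back to itself, then the coefficients $Y_0,\dots,Y_{\Omega-1}$ at the mutation points satisfy the \emph{dilogarithm identity}
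\begin{align}\label{eq:DI}
\sum_{t=0}^{\Omega-1}\tilde d_{k_t}\tilde L(Y_t)=\frac{\pi^2}{6}\tilde N_-,
\qquad \tilde L(u):=L\Bigl(\frac{u}{1+u}\Bigr).
\end{align}
Here $L$ is the Rogers dilogarithm, the $\tilde d_i$ form a skew symmetrizer, and $\tilde N_-$ is the weighted number of negative tropical coefficients. Building on \cite{FS95,Cha05}, Nakanishi \cite{Nak11} proved \eqref{eq:DI} in the skew symmetric case. He reduced the skew symmetrizable case to sign coherence, which was later established in \cite{GHKK18}.

The instance of type $A_2$ is Abel's \emph{pentagon identity}. It says that $\tilde L$ vanishes on the formal sum
\begin{align}\label{eq:R}
R(u,v)=[u]+[v]-\Bigl[\frac{u}{1+v}\Bigr]-\Bigl[\frac{v}{1+u}\Bigr]-\Bigl[\frac{uv}{1+u+v}\Bigr]
\qquad(u,v>0).
\end{align}
The subject of this paper is the reduction of \eqref{eq:DI} to this single identity.

We first recall what is known; see \cite{Zag07} for the history of the reducibility problem. Using scattering diagrams, Nakanishi \cite{Nak21,Nak24} reduced \eqref{eq:DI} to pentagon identities with positive arguments. That reduction may take \emph{infinitely many} steps, and it converges as a formal series at $y=0$. On the other hand, Wojtkowiak \cite{Woj96} in one variable and de Jeu \cite{dJ20} in several variables showed that functional equations with rational arguments follow from finitely many five-term and inversion relations. Their auxiliary arguments are \emph{arbitrary} rational functions. These may have zeros, poles and sign changes in the positive orthant, and they have no meaning in a semifield. Accordingly, the Rogers function in \cite{dJ20} is extended to the real line and taken modulo $\pi^2/2$. A finite reduction for a family of identities on $\mathcal M_{0,n}$ is given in \cite{Sou18}, and an infinitesimal analogue for cluster identities in \cite{Unv25}.

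Our main result has finiteness and positivity at once. For every period, there are finitely many \emph{subtraction-free} rational functions $u_j,v_j$ of the initial coefficients such that
\begin{align}\label{eq:main}
\sum_{t=0}^{\Omega-1}\tilde d_{k_t}[Y_t]=2\tilde N_-[1]+\sum_j\pm R(u_j,v_j)
\end{align}
as formal sums (Theorem \ref{thm:period}). Since $\tilde L(1)=\pi^2/12$, this implies \eqref{eq:DI}. It also implies the same identity for any solution of the pentagon identity, on any semifield, with values in any abelian group. In fact, we show that every formal sum over the universal semifield which satisfies the constancy condition of \cite{FS95} is an integer multiple of $[1]$ modulo pentagon relations (Theorem \ref{thm:kernel}).

Several ingredients come from earlier work. The link between the pentagon relation and the homology of $GL_2$ is taken from Suslin \cite{Sus91}; see \cite{PS83} for the ordered field $\RR$. The cocycle on flags and its behavior under symmetric powers are known over fields \cite{Gon93,FG06,GTZ15}, and positive tuples of flags are due to Fock and Goncharov \cite{FG06}. The dilation argument in Section \ref{sec:K} is modeled on \cite{Qui76,Vor79}. What we add is a way to keep all arguments positive throughout.

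The paper is arranged in the following way. Section \ref{sec:pent} introduces the group defined by the pentagon relation in a semifield. Section \ref{sec:poly} reduces the problem to functions which are positive on a polytope. Section \ref{sec:K} studies the $K$-groups of the corresponding ring, and Section \ref{sec:flags} relates them to positive flags. The main theorems are stated and proved in Section \ref{sec:DI}.

\section{Pentagon relation in semifields}\label{sec:pent}

\subsection{The group $\cB(\PP)$}

We write the addition of a semifield as $+$. Two kinds of semifields will be used.

The \emph{universal semifield} $\Pu(y)$ consists of the ratios of nonzero polynomials in $y=(y_1,\dots,y_n)$ with nonnegative rational coefficients. Any choice of $n$ elements in a semifield $\PP$ extends uniquely to a homomorphism $\Pu(y)\to\PP$ \cite{FZ07}.

Next, let $\Pi\subset\RR^r$ be a rational convex polytope with nonempty interior, and let $F=\QQ(x_1,\dots,x_r)$. Let $A_\Pi\subset F$ be the localization of $\QQ[x]$ at the polynomials without zeros on $\Pi$. The elements of $A_\Pi$ which are positive on $\Pi$ form a semifield $\PP_\Pi$. We have $A_\Pi^\times=\pm\PP_\Pi$, and $\PP_\Pi$ is a direct summand of $F^\times$ by unique factorization. For $r=0$ we get $A_\Pi=\QQ$ and $\PP_\Pi=\QQ_{>0}$.

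\begin{Definition}
For a semifield $\PP$, let $\cB(\PP)$ be the abelian group with generators $[u]$ ($u\in\PP$) and relations $R(u,v)=0$ ($u,v\in\PP$).
\end{Definition}

Let $\bigwedge^2\PP$ be the quotient of $\PP\otimes_\ZZ\PP$ by all $f\otimes f$. Expanding \eqref{eq:R}, one sees that
\begin{align*}
\delta:\cB(\PP)\to\textstyle\bigwedge^2\PP,\qquad[u]\mapsto u\wedge(1+u)
\end{align*}
is well defined. The equation $\delta\xi=0$ is the \emph{constancy condition}.

\begin{Lemma}\label{lem:basic}
(a) $[u]+[u^{-1}]=2[1]$ in $\cB(\PP)$ for all $u$.

(b) Let $p_{ij}\in\PP$ $(0\le i<j\le4)$ satisfy $p_{ik}p_{jl}=p_{ij}p_{kl}+p_{il}p_{jk}$ for $i<j<k<l$. Set $u_m=p_{ij}p_{kl}/p_{il}p_{jk}$, where $i<j<k<l$ are the indices other than $m$. Then $\sum_m(-1)^m[u_m]=-R(u_1,u_3)$ as formal sums. Every pair $(u_1,u_3)$ occurs in this way.
\end{Lemma}

\begin{proof}
(a) Put $E(u)=[u]+[u^{-1}]$. We have
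$R(u,v)-R(v,(1+v)/u)=E(u)-E(u/(1+v))$.
Every $b\in\PP$ equals $(1+b)/(1+b^{-1})$, so $E$ is constant.

(b) Rescaling $p_{ij}$ by $t_it_j$, we may assume $p_{i4}=1$. Then $p_{ik}=p_{ij}+p_{jk}$ for $i<j<k\le3$. With $(a,b,c)=(p_{01},p_{12},p_{23})$, the elements $u_0,\dots,u_4$ are
\begin{align*}
\frac bc,\quad\frac{a+b}{c},\quad\frac{a}{b+c},\quad\frac ab,\quad\frac{ac}{b(a+b+c)},
\end{align*}
which gives the formula. The choice $(a,b,c)=(v,1,(1+v)/u)$ gives $(u_1,u_3)=(u,v)$.
\end{proof}

\subsection{Comparison with the Bloch group}

For an infinite field $F$, let $C_\bullet(F)$ be the complex of tuples of distinct points of the projective line. The pre-Bloch group $\mathfrak p(F)$ is the third homology of its $GL_2(F)$-coinvariants. It is generated by the classes $[x]_F$ of $(0,\infty,1,x)$. For an abelian group $M$, put $S(M)=M\otimes M/\langle a\otimes b+b\otimes a\rangle$. The \emph{Bloch group} $B(F)$ is the kernel of the map $\mathfrak p(F)\to S(F^\times)$, $[x]_F\mapsto x\otimes(1-x)$. We use two results of Suslin \cite[Theorem 2.1, Corollary 5.3]{Sus91}.
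\begin{itemize}
\item[(S1)] The image of the edge map $H_3(GL_2(F))\to\mathfrak p(F)$ is $B(F)$.
\item[(S2)] The group $B(\QQ)$ is generated by $2[1/2]_\QQ$.
\end{itemize}

The \emph{cross ratio} of four points is $p_{01}p_{23}/p_{03}p_{12}$, where the $p_{ij}$ are the determinants of representing vectors. For $(0,\infty,1,x)$ it is $(1-x)/x$. By Lemma \ref{lem:basic} (b), we therefore have a homomorphism
\begin{align*}
\iota:\cB(\PP_\Pi)\to\mathfrak p(F),\qquad[u]\mapsto[1/(1+u)]_F.
\end{align*}

\begin{Lemma}\label{lem:parity}
If $\xi\in\cB(\PP_\Pi)$ and $\delta\xi=0$, then $\iota(\xi)$ or $\iota(\xi-[1])$ lies in $B(F)$.
\end{Lemma}

\begin{proof}
The image of $\iota(\xi)$ in $S(F^\times)$ comes from an element of $S(\PP_\Pi)$ which lifts $\delta\xi=0$. So it equals $a\otimes a$ for some $a\in\PP_\Pi$. It vanishes in $K_2(F)$ by the Steinberg relation, whence $\{a,-1\}=\{a,a\}=0$. By the tame symbols, $a$ has even order at every prime element of $\ZZ[x]$ other than $2$. As $a$ is positive on $\Pi$, it is a square or twice a square. Now $a\mapsto a\otimes a$ is a homomorphism killing squares, and $\iota[1]$ maps to $2\otimes2$.
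\end{proof}

\begin{Proposition}\label{prop:Q}
The kernel of $\delta$ on $\cB(\QQ_{>0})$ is $\ZZ\cdot[1]$.
\end{Proposition}

\begin{proof}
Let $z$ be a quadruple of distinct points of the projective line over $\QQ$. Choose a permutation $\sigma$ such that the cross ratio $u$ of $\sigma z$ is positive, and put $\lambda(z)=\mathrm{sgn}(\sigma)[u]$. Another choice of the same parity gives the same $u$, and one of the opposite parity gives $u^{-1}$. By Lemma \ref{lem:basic} (a), $\lambda$ is a well defined alternating function with values in $\cB(\QQ_{>0})/\ZZ[1]$.

Any five points can be ordered and represented so that all $p_{ij}>0$. Hence $\lambda$ kills boundaries by Lemma \ref{lem:basic} (b), and it descends to $\mathfrak p(\QQ)$. The composite $\lambda\iota$ is the natural projection, and $\lambda$ kills $B(\QQ)$ by (S2). Lemma \ref{lem:parity} finishes the proof.
\end{proof}

\section{Reduction to polytopes}\label{sec:poly}

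In this section $\PP=\Pu(y)$.

\subsection{Tropicalization}

Let $\Gamma$ be the group of continuous functions on $\RR^n$ which are integral linear on each cone of some complete rational fan. Let $\tau:\PP\to\Gamma$ be the tropicalization. Thus $\tau(y_i)$ is the $i$th coordinate, $\tau(uv)=\tau(u)+\tau(v)$, and $\tau(u+v)=\min(\tau(u),\tau(v))$.

The map $\tau$ is onto. Indeed, suppose the walls of $\gamma\in\Gamma$ lie in the hyperplanes $\ell_j=0$ with $\ell_j$ integral. Then $\gamma+m\sum_j\min(0,\ell_j)$ is concave for large $m$, so it is a minimum of integral linear forms.

Any finitely many elements of $\Gamma$ are linear on the cones of a common smooth complete fan. We identify the rays of such a fan with their primitive generators $\rho$. Let $e_\rho\in\Gamma$ be linear on the cones, with value $1$ at $\rho$ and $0$ at the other rays. Every $\gamma$ which is linear on the cones equals $\sum_\rho\gamma(\rho)e_\rho$.

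\begin{Lemma}\label{lem:bounded}
If $\tau(u)\ge0$, then $M-u\in\PP$ for all large integers $M$.
\end{Lemma}

\begin{proof}
Write $u\preceq v$ if $Mv-u\in\PP$ for large $M$. This is a preorder compatible with sums and products. If $w^m\preceq1$, then $w(1+\dots+w^{m-1})\preceq1+\dots+w^{m-1}$, so $w\preceq1$.

Let $u=P/Q$ with $P,Q$ having nonnegative coefficients. The assumption says that every exponent $\nu$ of $P$ lies in the Newton polytope of $Q$. Then $m\nu$ is a sum of $m$ exponents of $Q$ for some $m\ge1$. Thus $y^{m\nu}\preceq Q^m$, so $y^\nu\preceq Q$. Summing over $\nu$ gives $P\preceq Q$.
\end{proof}

\subsection{Removal of unbounded arguments}

Let $\cB_0\subset\cB_1$ be the subgroups of $\cB(\PP)$ generated by the $[u]$ with $\tau(u)=0$ and with $\tau(u)\ge0$, respectively.

\begin{Proposition}\label{prop:bounded}
If $\xi\in\cB(\PP)$ and $\delta\xi=0$, then $\xi\in\cB_0$.
\end{Proposition}

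\begin{proof}
\emph{Step 1: $\xi\in\cB_1$.}
If $\tau(v)\ge0$, then $v/(1+u)$ and $uv/(1+u+v)$ also have $\tau\ge0$. So $R(u,v)$ gives $[u]\equiv[u/(1+v)]$ modulo $\cB_1$. Since $b=(1+b)/(1+b^{-1})$, the class of $[u]$ modulo $\cB_1$ depends only on $\tau(u)$.

For $\alpha,\beta\in\Gamma$ with $\min(\alpha,\beta)=0$, let $\langle\alpha,\beta\rangle$ denote this class when $\tau(u)=\alpha-\beta$. Lemma \ref{lem:basic} (a) gives $\langle\alpha,\beta\rangle=-\langle\beta,\alpha\rangle$. The relation $R(u,v)$ with $\tau(u)=\alpha-\beta$ and $\tau(v)=\alpha'-\beta$ gives
\begin{align*}
\langle\alpha,\beta\rangle+\langle\alpha',\beta\rangle=\langle\alpha+\alpha',\beta\rangle.
\end{align*}
Choose a smooth fan on whose cones the positive and negative parts of $\tau(u)$ are linear, for all $[u]$ occurring in $\xi$, and order its rays. Then $\xi\equiv\sum_{\rho<\rho'}m_{\rho\rho'}\langle e_\rho,e_{\rho'}\rangle$, the sum running over pairs with $\min(e_\rho,e_{\rho'})=0$. The map $(\bigwedge^2\tau)\circ\delta$ kills $\cB_1$ and sends $\langle\alpha,\beta\rangle$ to $-\alpha\wedge\beta$. Hence all $m_{\rho\rho'}$ vanish.

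\emph{Step 2: $\xi\in\cB_0$.}
Suppose $\tau(w)=\alpha+\beta$ with $\alpha,\beta\ge0$. Choose $s$ with $\tau(s)=\alpha$, and put $u=w+s$ and $v=w(1+u)/s$. Then $\tau(u)=\alpha$, $\tau(v)=\beta$ and $uv/(1+u+v)=w$. So $R(u,v)$ expresses $[w]$ by generators with $\tau=\alpha$ or $\tau=\beta$. After choosing a new smooth fan, we may thus write $\xi$ modulo $\cB_0$ as a combination of generators $[u]$ with $\tau(u)\in\{e_\rho\}$.

If $\tau(u)=\tau(u')=e_\rho$, then $R(1/u,1/u')$ and Lemma \ref{lem:basic} (a) give
\begin{align*}
[u]+[u']\equiv[u+u'+uu']\mod\cB_0,
\end{align*}
and $\tau(u+u'+uu')=e_\rho$. Therefore $\xi\equiv\sum_\rho([u_\rho]-[u'_\rho])$ with $\tau(u_\rho)=\tau(u'_\rho)=e_\rho$. Apply the homomorphism $f\wedge g\mapsto g^{\tau(f)(\rho)}f^{-\tau(g)(\rho)}$ to $\delta\xi=0$. It kills $\delta\cB_0$, so we get $1+u_\rho=1+u'_\rho$. Hence $\xi\in\cB_0$.
\end{proof}

\subsection{Homogeneous coordinates}

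We now pass to the toric coordinates of \cite{Cox95}. We use Handelman's theorem \cite{Han88}: a polynomial which is positive on a polytope $\{\ell_1\ge0,\dots,\ell_m\ge0\}$ with nonempty interior is a nonnegative combination of products of the affine functions $\ell_j$. For rational data the coefficients may be taken rational, since they solve a rational system of linear equations and inequalities.

\begin{Proposition}\label{prop:polytope}
Let $\xi\in\cB(\PP)$ with $\delta\xi=0$. There are a polytope $\Pi$, a semifield homomorphism $\psi:\PP_\Pi\to\PP$, and $\xi'\in\cB(\PP_\Pi)$ such that $\delta\xi'=0$ and $\psi(\xi')=\xi$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:bounded}, $\xi=\sum_in_i[P_i/Q_i]$, where $P_i,Q_i$ have nonnegative coefficients and $\tau(P_i)=\tau(Q_i)$. Take a smooth complete fan on whose cones all $\tau(P_i)$ are linear. Choose $s_\rho\in\PP$ with $\tau(s_\rho)=e_\rho$. Then $y_j^{-1}\prod_\rho s_\rho^{\rho_j}\in\ker\tau$ for each $j$. The rays of a maximal cone form a basis of $\ZZ^n$. Multiplying the corresponding $s_\rho$ by elements of $\ker\tau$, we may therefore assume $\prod_\rho s_\rho^{\rho_j}=y_j$.

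Call a set $C$ of rays a \emph{nonface} if no cone contains it. For a nonface we have $\tau(\sum_{\rho\in C}s_\rho)=\min_{\rho\in C}e_\rho=0$. By Lemma \ref{lem:bounded}, there is an integer $M\ge2$ such that all $M-s_\rho$ and all $\sum_{\rho\in C}s_\rho-1/M$ belong to $\PP$. Introduce variables $x_\rho$, and set
\begin{align*}
\Pi=\Bigl\{x\Bigm|0\le x_\rho\le M\text{ for all }\rho,\ \sum_{\rho\in C}x_\rho\ge1/M\text{ for all nonfaces }C\Bigr\}.
\end{align*}
Its interior contains $(1,\dots,1)$. By Handelman's theorem, $x_\rho\mapsto s_\rho$ defines a homomorphism $\psi:\PP_\Pi\to\PP$.

Let $\phi$ be the substitution $y_j\mapsto\prod_\rho x_\rho^{\rho_j}$. For $P=P_i$ or $Q_i$, write $\phi(P)=P^h\prod_\rho x_\rho^{\tau(P)(\rho)}$. Then $P^h$ is a polynomial with nonnegative coefficients. On each maximal cone, $\tau(P)$ is the linear form given by one exponent of $P$. So $P^h$ has a monomial which is free of the variables of that cone. At any point of $\Pi$, the rays $\rho$ with $x_\rho=0$ lie in one cone. Hence $P^h>0$ on $\Pi$.

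Put $\xi'=\sum_in_i[P_i^h/Q_i^h]\in\cB(\PP_\Pi)$. Since $P_i^h/Q_i^h=\phi(P_i/Q_i)$, we have $\psi(\xi')=\xi$, and $\delta\xi'$ vanishes in $\bigwedge^2(F^\times/\pm1)$. This group contains $\bigwedge^2\PP_\Pi$, because $F^\times/\pm1$ is torsion free.
\end{proof}

\section{$K$-groups for polytopes}\label{sec:K}

From now on we fix $\Pi$ and a rational point $q\in\Pi$, and write $A=A_\Pi$. In Quillen's group $K_j$ of a ring, a \emph{symbol} is a product $\{a_1,\dots,a_j\}$ of units. We write $\equiv$ for congruence modulo the subgroup generated by symbols. A symbol in $K_j(A)$ is \emph{positive} if all $a_i\in\PP_\Pi$.

\begin{Proposition}\label{prop:K}
For $j=1,2,3$, the group $K_j(A)$ is generated by $K_j(\QQ)$ and the positive symbols.
\end{Proposition}

Call $p\in A^r$ a \emph{self-map} if $p(\Pi)\subset\Pi$. It induces $p^*:A\to A$. We first prove a local statement.

\begin{Lemma}\label{lem:local}
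Let $\eta\in K_j(A)$ with $1\le j\le3$, and let $z\in\Pi$. There are $f\in A$ with $f(z)\ne0$ and $\varepsilon>0$ with the following property. If $p$ and $p'=p+f(p)v$ are self-maps, where $v\in A^r$ and $|v|\le\varepsilon$ on $\Pi$, then $p'^*\eta\equiv p^*\eta$.
\end{Lemma}

\begin{proof}
Let $S=\{a\in A\mid a(z)\ne0\}$ and $\cO=S^{-1}A$.

\emph{Step 1: In $K_j(\cO)$, the class $\eta$ is congruent to an element of $K_j(\QQ)$.}
For a field $k$, the sequence
\begin{align*}
K_j(k)\to K_j(k(x))\to\textstyle\bigoplus_{\mathfrak m}K_{j-1}(k[x]/\mathfrak m)
\end{align*}
is exact, and the analogous residue map in Milnor $K$-theory is onto \cite[V.6.7.1, III.7.4]{Wei13}. Since $K_{j-1}=K^M_{j-1}$ for fields when $j\le3$, induction on $r$ shows that $\eta=\eta_0+\theta$ in $K_j(F)$, with $\eta_0\in K_j(\QQ)$ and $\theta$ coming from $K^M_j(F)$. The tame symbols of $\theta$ vanish at all height one primes of $\cO$. Such a Milnor class comes from $K_j^M(\cO)$ \cite[Theorem 7.1]{Ker09}. Finally, $K_j(\cO)\to K_j(F)$ is injective, because $\cO$ is a local ring of a smooth variety over a field \cite[\S7, Theorem 5.11]{Qui73}.

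\emph{Step 2: Rewriting symbols.}
Let $t=(t_1,\dots,t_r)$ be new variables. For a ring $\Lambda$, let $\Lambda\langle t\rangle$ be the localization of $\Lambda[t]$ at $1+(t)$. Write $\cO\langle t\rangle=\cO\oplus I$ with $I$ the ideal generated by $t$, and put $D=A\oplus I$. The substitution $x\mapsto x+t$ maps $A$ to $D$ and $\cO$ to $\cO\langle t\rangle$. It multiplies each unit of $\cO$ by an element of $1+I$. By Step 1, the image of $\eta(x+t)-\eta(x)$ in $K_j(\cO\langle t\rangle)$ is a combination of symbols whose entries lie in $S\cup(1+I)$, with at least one entry in $1+I$.

Let $a\in S$ and $w\in1+I$. For a large integer $M$, both $b=a+M$ and $u=M/b$ are units of $A$, and $1-u=a/b$. Put $w'=(1-uw)/(1-u)\in1+I$. The relations $\{u,1-u\}=\{uw,1-uw\}=0$ give
\begin{align*}
\{w,a\}=\{w,b\}+\{w',u\}-\{w,w'\}.
\end{align*}
Repeating this, we remove all entries outside $D^\times$, and each symbol keeps an entry in $1+I$. We obtain a combination $\Sigma\in K_j(D)$ of symbols such that $\eta(x+t)-\eta(x)-\Sigma$ vanishes in $K_j(\cO\langle t\rangle)$. It also vanishes under the retraction $D\to A$ given by $t=0$.

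\emph{Step 3: Excision.}
The elements of $S$ are nonzero divisors in $D$. Moreover, $S^{-1}D=\cO\langle t\rangle$ and $D/fD=A/fA$ for $f\in S$. By Karoubi's theorem on analytic isomorphisms \cite[\S V.7]{Wei13}, the localization sequences of $A\to S^{-1}A$ and $D\to S^{-1}D$ then have the same relative terms. So the kernel of $K_j(D)\to K_j(S^{-1}D)$ comes from $K_j(A)$. Using the retraction, we conclude that $\eta(x+t)-\eta(x)=\Sigma$ in $K_j(D)$.

\emph{Step 4: Dilation.}
The ring $D$ is the filtered union of the rings $A\langle t/f\rangle$ ($f\in S$), and $K_j$ commutes with filtered colimits. Fix a lift of $\eta$ to a subring $\QQ[x,1/h]$ of $A$. Putting $t=fv$, we find $f\in S$ and $g\in A[v]$ with $g(x,0)=1$ such that $h(x+fv)$ is invertible in $A[v][1/g]$ and
\begin{align*}
\eta(x+f(x)v)\equiv\eta(x)\quad\text{in }K_j(A[v][1/g]).
\end{align*}
Choose $\varepsilon$ so that $g(x,v)\ne0$ for $x\in\Pi$ and $|v|\le\varepsilon$. Then substitute $p$ for $x$, and the given tuple for $v$.
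\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Let $\eta\in K_j(A)$. By compactness, there are $f_1,\dots,f_m$ as in Lemma \ref{lem:local} with no common zero on $\Pi$. For a small rational $\kappa>0$, each
\begin{align*}
p_i=x+\kappa f_i(x)^2(q-x)
\end{align*}
is a self-map by convexity, and $p_i^*\eta\equiv\eta$. Their composite $p$ also satisfies $p^*\eta\equiv\eta$. We have $p(x)-q=c(x)(x-q)$ with $c$ continuous and $0\le c<1$ on $\Pi$. So the iterates $p^k$ converge uniformly to $q$.

Choose $i$ with $f_i(q)\ne0$. For large $k$ we have $p^k=q+f_i(q)v$ with $v$ small. Hence $\eta\equiv(p^k)^*\eta\equiv q^*\eta\in K_j(\QQ)$. Finally, $A^\times=\pm\PP_\Pi$ and $\{-1,a\}=\{a,a\}$. So every symbol is a sum of positive symbols and a multiple of $\{-1,\dots,-1\}\in K_j(\QQ)$.
\end{proof}

\section{Positive flags}\label{sec:flags}

\subsection{The complex of positive flags}

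Let $N\ge2$. Let $\sG_N$ be the group of $N\times N$ matrices over $A$ with determinant in $\PP_\Pi$. Let $\sB_N\supset\sT_N$ be the subgroups of upper triangular and of diagonal matrices with diagonal entries in $\PP_\Pi$.

Let $\Fl_N\cong SO(N)$ be the quotient of $GL_N^+(\RR)$ by the upper triangular matrices with positive diagonal. A \emph{flag} is a continuous map $\Pi\to\Fl_N$. The flags form a space $Z_N$ with the uniform topology, and each flag is represented by a continuous matrix function. The elements of $\sG_N/\sB_N$ are called \emph{$A$-flags}. They are dense in $Z_N$ by the Weierstrass theorem.

Let $f_0,\dots,f_p$ be flags, and let $a=(a_0,\dots,a_p)$ be nonnegative integers with sum $|a|=N$. Let $\Delta_a$ be the determinant formed by the first $a_0$ columns of $f_0$, then the first $a_1$ columns of $f_1$, and so on. Following \cite{FG06}, we call the tuple \emph{positive} if all $\Delta_a$ are positive on $\Pi$.

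The positive tuples of $A$-flags form a semisimplicial set $X_N$ with an action of $\sG_N$. Let
\begin{align*}
\mathcal Y_N=E\sG_N\times_{\sG_N}|X_N|.
\end{align*}
The same space for $r=0$ is denoted by $\mathcal Y_N(\QQ)$. It maps to $\mathcal Y_N$ through constant flags.

\subsection{The dilogarithm cocycle}

Let $\mathbf e_i$ denote the unit multi-indices. Take a positive tuple of $A$-flags and $a$ with $|a|=N-2$. The elements $p_{ij}=\Delta_{a+\mathbf e_i+\mathbf e_j}\in\PP_\Pi$ satisfy the Pl\"ucker relations of Lemma \ref{lem:basic} (b). Indeed, they are the pairwise determinants of the vectors $(-1)^{a_{i+1}+\dots+a_p}f_i^{a_i+1}$ modulo the $N-2$ columns selected by $a$, where $f_i^k$ is the $k$th column of $f_i$. For a positive quadruple, put
\begin{align*}
c_N(f_0,\dots,f_3)=\sum_{|a|=N-2}
\Bigl[\frac{\Delta_{a+\mathbf e_0+\mathbf e_1}\Delta_{a+\mathbf e_2+\mathbf e_3}}{\Delta_{a+\mathbf e_0+\mathbf e_3}\Delta_{a+\mathbf e_1+\mathbf e_2}}\Bigr]\in\cB(\PP_\Pi).
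\end{align*}
Each ratio is $\sG_N$-invariant and independent of the representing matrices.

\begin{Lemma}\label{lem:cocycle}
The function $c_N$ is a cocycle on $X_N$.
\end{Lemma}

\begin{proof}
Take a positive quintuple. For $|a|=N-2$, let $u_{a,m}$ be the cross ratios of the $\Delta_{a+\mathbf e_i+\mathbf e_j}$ as in Lemma \ref{lem:basic} (b). That lemma gives $\sum_{a,m}(-1)^m[u_{a,m}]=0$. The terms with $a_m=0$ add up to the coboundary of $c_N$.

The remaining terms have $a=b+\mathbf e_m$ with $|b|=N-3$. Fix $b$, and put $p'_{ij}=\Delta_{b+\mathbf e_k+\mathbf e_l+\mathbf e_m}$, where $\{k,l,m\}$ is the complement of $\{i,j\}$. The Pl\"ucker relation of the $p'_{ij}$ omitting $m$ is the one for $a=b+\mathbf e_m$ omitting $m$. The corresponding cross ratio is $u_{b+\mathbf e_m,m}$. So $\sum_m(-1)^m[u_{b+\mathbf e_m,m}]=0$, again by Lemma \ref{lem:basic} (b).
\end{proof}

Composing with the edge map, we obtain a homomorphism
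\begin{align*}
c_N:H_3(\mathcal Y_N)\to H_3\bigl(C_\bullet(X_N)_{\sG_N}\bigr)\to\cB(\PP_\Pi).
\end{align*}

\begin{Lemma}\label{lem:sym}
The image of $c_N$ contains $\binom{N+1}{3}$ times the image of $c_2$.
\end{Lemma}

\begin{proof}
The $(N-1)$st symmetric power, in the monomial basis, maps $\sG_2$ to $\sG_N$ and $\sB_2$ to $\sB_N$. At a point of $\Pi$, a positive tuple for $N=2$ is equivalent under $GL_2^+(\RR)$ to the tuple of matrices $\left(\begin{smallmatrix}1&0\\z_i&1\end{smallmatrix}\right)$ with $z_0<\dots<z_p$. The columns of the symmetric power are positive multiples of the successive derivatives in $z_i$ of its first column. The confluent Vandermonde formula gives
\begin{align*}
\Delta_a=C\prod_iC(a_i)\prod_{i<j}(z_j-z_i)^{a_ia_j}
\end{align*}
with positive constants $C$ and $C(a_i)$. Hence we get an equivariant map $X_2\to X_N$. Moreover, each of the $\binom{N+1}{3}$ ratios in $c_N$ equals the cross ratio of $z_0,\dots,z_3$.
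\end{proof}

\begin{Lemma}\label{lem:lift}
If $\xi\in\cB(\PP_\Pi)$ and $\iota(\xi)\in B(F)$, then $\xi$ lies in the image of $c_2$.
\end{Lemma}

\begin{proof}
We follow the computation in \cite[\S2]{Sus91}. Consider the spectral sequence $E^1_{p,l}=H_l(\sG_2,C_p(X_2))\Rightarrow H_{p+l}(\mathcal Y_2)$.

An $A$-flag for $N=2$ is determined by its first column up to $\PP_\Pi$. So $\sG_2$ is transitive on $p$-simplices for $p=0,1,2$. The stabilizers are $\sB_2$, $\sT_2$ and the scalars, respectively. The orbits of $3$-simplices are classified by the cross ratio in $\PP_\Pi$. By Lemma \ref{lem:basic} (b), $c_2$ identifies $E^2_{3,0}$ with $\cB(\PP_\Pi)$.

We have $H_*(\sB_2)=H_*(\sT_2)$. Indeed, $\mathrm{diag}(2,1)$ acts on the $\QQ$-vector space $H_l(A)=\bigwedge^l_\QQ A$ by $2^l$, so $H_*(\sT_2,H_l(A))=0$ for $l>0$. The differential $E^1_{1,l}\to E^1_{0,l}$ is $w-1$, where $w$ exchanges the two diagonal entries. The differential $E^1_{2,1}\to E^1_{1,1}$ is the inclusion of the scalars. Hence $E^2_{1,1}=E^2_{2,1}=0$, and the image of $c_2$ is the kernel of
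\begin{align*}
d^3:\cB(\PP_\Pi)\to E^3_{0,2}=H_2(\sT_2)_w.
\end{align*}

The same computation applies to $GL_2(F)$ acting on $C_\bullet(F)$, and there the kernel of $d^3$ is $B(F)$ by (S1). The natural map between the two spectral sequences is $\iota$ on $E^3_{3,0}$. It is injective on $E^3_{0,2}$, because $\PP_\Pi$ is a direct summand of $F^\times$. Thus $d^3\xi=0$.
\end{proof}

\subsection{Homotopy type}

Let $U$ be the group of real lower unitriangular matrices. Let $U_{>0}$ be the open subset where every minor not vanishing identically on $U$ is positive. We recall that $U_{>0}$ is a semigroup homeomorphic to a Euclidean space. Also, $h\in U$ lies in $U_{>0}$ as soon as its minors with consecutive rows and initial columns are positive \cite{FZ00,Pin10}. For continuous $h,h':\Pi\to U$, write $h<h'$ if $h^{-1}h'$ takes values in $U_{>0}$. This is a strict partial order.

Let $e_1,\dots,e_N$ be the standard basis, and let $w_0$ be the flag whose $k$th column is $(-1)^{k-1}e_{N+1-k}$. The wedge of its first $k$ columns is $e_{N-k+1}\wedge\dots\wedge e_N$. In particular, $w_0$ is fixed by $U$ and by $\sT_N$.

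\begin{Lemma}\label{lem:chain}
A tuple of flags $(f_0,\dots,f_p,w_0)$ is positive if and only if the $f_i$ are represented by (unique) maps $h_i:\Pi\to U$ with $h_0<\dots<h_p$.
\end{Lemma}

\begin{proof}
The pair $(f,w_0)$ is positive exactly when the leading principal minors of $f$ are positive, that is, when $f$ has a representative in $U$. Put $k_i=h_{i-1}^{-1}h_i$. If the tuple is positive, so is $(1,k_i,w_0)$. Its determinants $\Delta_a$ are the minors of $k_i$ with consecutive rows and initial columns. Hence $h_{i-1}<h_i$.

Conversely, write $e_{[m]}=e_1\wedge\dots\wedge e_m$. Then $\Delta_a$ is the coefficient of $e_{[a_0+\dots+a_p]}$ in
\begin{align*}
e_{[a_0]}\wedge k_1\bigl(e_{[a_1]}\wedge k_2(\cdots k_pe_{[a_p]})\bigr).
\end{align*}
Call an $m$-vector \emph{good} if its coefficients are nonnegative and that of $e_{[m]}$ is positive. An element of $U_{>0}$ sends a good multivector to one with all coefficients positive. Wedging such a multivector on the left with $e_{[a_i]}$ gives a good one. So $\Delta_a>0$ by induction.
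\end{proof}

Let $\sG_N$ act on $\Fl_N$ through evaluation at $q$.

\begin{Proposition}\label{prop:homotopy}
The space $\mathcal Y_N$ is weakly equivalent to $E\sG_N\times_{\sG_N}\Fl_N$, compatibly with the inclusion $\QQ\subset A$. The map $B\sT_N\to\mathcal Y_N$ given by the fixed vertex $w_0$ corresponds to the map given by the fixed point $1\in\Fl_N$.
\end{Proposition}

\begin{proof}
Let $W\subset X_N\times Z_N$ consist of the pairs $(\sigma,f)$ such that the tuple $(f,\sigma)$ is positive. It is an invariant semisimplicial subspace, open in each degree. We show that both projections of $|W|$ are weak equivalences.

Fix a $p$-simplex $\sigma$, and move its last flag to $w_0$ by a continuous matrix function. By Lemma \ref{lem:chain}, the fiber over $\sigma$ is homeomorphic to the space of maps from $\Pi$ to $U$ if $p=0$, and to $U_{>0}$ if $p>0$. It is contractible, so $|W|\to|X_N|$ is a weak equivalence.

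For the other projection we use \cite[Corollary 2.9]{GRW18}. It states that, for such an open subspace, $|W|\to Z_N$ is a weak equivalence if, for each $f$, the simplices $\sigma$ with $(\sigma,f)\in W$ form a contractible semisimplicial set. Since $k(N-k)\equiv k(N-1)$ modulo $2$, the tuple $(f,\sigma)$ is positive if and only if $(\sigma,(-1)^{N-1}f)$ is. Move $(-1)^{N-1}f$ to $w_0$. By Lemma \ref{lem:chain}, the $\sigma$ become the chains in a dense subset of the poset of maps $\Pi\to U$.

It suffices to see that this subset is directed. Fix $h_*\in U_{>0}$, and let $d_t=\mathrm{diag}(t,t^2,\dots,t^N)$. For any $h:\Pi\to U$ we have $d_t^{-1}h^{-1}d_t\to1$ uniformly as $t\to\infty$. So $h<d_th_*d_t^{-1}$ for large $t$. The strict upper bounds of a finite set therefore form a nonempty open set, which meets the dense subset.

Finally, evaluation at $q$ is an equivariant homotopy equivalence $Z_N\to\Fl_N$, since $\Pi$ is convex. The point $(w_0,1)$ of $W$ is fixed by $\sT_N$, which gives the last assertion.
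\end{proof}

\subsection{Third homology}

\begin{Proposition}\label{prop:H3}
For all large $N$, the group $H_3(\mathcal Y_N)$ is generated by the images of $H_3(\mathcal Y_N(\QQ))$ and $H_3(\sT_N)$.
\end{Proposition}

\begin{proof}
We use the model of Proposition \ref{prop:homotopy}. Let $\mathcal Y'_N$ be the Borel construction of $\Fl_N$ for the subgroup $SL_N(A)$, and let $\sT'_N=\sT_N\cap SL_N(A)$. Thus $\mathcal Y_N'$ is the homotopy fiber of the map $BSL_N(A)\to BSO(N)$ given by evaluation at $q$.

\emph{Step 1: Stabilization.}
By Proposition \ref{prop:K} we have $K_1(A)=A^\times$, so $SL(A)$ is the elementary group. The ring $A$ is noetherian of finite dimension. For such a ring and large $N$, the elementary group of size $N$ is the intersection of $GL_N(A)$ with the stable one, and its homology in a fixed degree is the stable homology \cite{vdK80}. The group $SL_N(A)$ acts trivially on $H_*(\Fl_N)$. Comparing Serre spectral sequences, we get $H_j(\mathcal Y_N')=H_j(\mathcal Y'_\infty)$ for $j\le3$ and large $N$.

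Let $\cF$ be the homotopy fiber of the infinite loop map $BSL(A)^+\to BSO$. The map $\mathcal Y'_\infty\to\cF$ is a homotopy pullback of the acyclic map $BSL(A)\to BSL(A)^+$. So it is a homology isomorphism. All of this also holds with $\QQ$ in place of $A$.

\emph{Step 2: Degrees one and two.}
Since $\pi_2BSO=\ZZ/2$ and $\pi_3BSO=0$, we have exact sequences
\begin{gather}
0\to\pi_2\cF\to K_2(A)\to\ZZ/2\to\pi_1\cF\to0,\notag\\
\pi_4BSO\to\pi_3\cF\to K_3(A)\to0.\label{eq:pi3}
\end{gather}
By Proposition \ref{prop:K}, $K_2(A)$ is generated by the positive symbols and the element $\{-1,-1\}$ of order two. The map to $\ZZ/2$ kills the former and not the latter. So $\cF$ is simply connected, and $H_2(\cF)=\pi_2\cF$ is generated by positive symbols. The symbol $\{a,b\}\in K_2(A)=H_2(SL(A))$ is, up to sign, the class of the commuting pair $\mathrm{diag}(a,a^{-1},1)$, $\mathrm{diag}(b,1,b^{-1})$. Hence $H_2(\sT'_3)\to H_2(\cF)$ is onto.

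\emph{Step 3: Degree three.}
Let $\mathbb T=(S^1)^3$, and let $g$ be a based map from $\mathbb T$ to a connected infinite loop space. For $J\subset\{1,2,3\}$, let $\mathrm{pr}_J:\mathbb T\to\mathbb T$ replace the coordinates outside $J$ by the base point. By the stable splitting of $\mathbb T$, the sum $\sum_J(-1)^{3-|J|}g\circ\mathrm{pr}_J$ defines a natural element $\mathrm{top}(g)\in\pi_3$. If the target is simply connected, then $g\mapsto g_*[\mathbb T]$ is additive. In that case the Hurewicz image of $\mathrm{top}(g)$ is $g_*[\mathbb T]$.

Given $a_1,a_2,a_3\in\PP_\Pi$, let $\chi_i$ be the character $m\mapsto a_i^{m_i}$ of $\ZZ^3$. The representation $\chi_1\chi_2\chi_3\oplus\chi_1^{-1}\oplus\chi_2^{-1}\oplus\chi_3^{-1}$ gives a map $g:\mathbb T\to B\sT'_4\to\cF$. The image of $\mathrm{top}(g)$ in $K_3(A)$ is
\begin{align*}
(\chi_1-1)(\chi_2-1)(\chi_3-1)=\pm\{a_1,a_2,a_3\}.
\end{align*}
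By Proposition \ref{prop:K}, and by \eqref{eq:pi3} for $A$ and for $\QQ$, these elements $\mathrm{top}(g)$ and the image of $\pi_3\cF(\QQ)$ generate $\pi_3\cF$. The Hurewicz map $\pi_3\cF\to H_3(\cF)$ is onto because $\cF$ is simply connected. Hence, for large $N$, the images of $H_3(\mathcal Y'_N(\QQ))$ and $H_3(\sT'_N)$ generate $H_3(\mathcal Y'_N)$.

\emph{Step 4: The determinant.}
Compare the Serre spectral sequences of
\begin{align*}
B\sT'_N\to B\sT_N\to B\PP_\Pi\qquad\text{and}\qquad\mathcal Y'_N\to\mathcal Y_N\to B\PP_\Pi.
\end{align*}
The first one degenerates, since $\sT_N=\sT_N'\times\PP_\Pi$. In the second one $E^2_{2,1}=0$, since $H_1(\mathcal Y'_N)=0$. The map $H_2(\sT'_N)\to H_2(\mathcal Y'_N)$ is onto, so $\PP_\Pi$ acts trivially on its target, and the comparison map is onto on $E^2_{1,2}$. It is bijective on $E^2_{3,0}$. Therefore $H_3(\mathcal Y_N)$ is generated by the images of $H_3(\sT_N)$ and $H_3(\mathcal Y'_N)$. Step 3 completes the proof.
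\end{proof}

\section{Dilogarithm identities}\label{sec:DI}

\subsection{Main theorems}

The following theorem determines all solutions of the constancy condition in the universal semifield.

\begin{Theorem}\label{thm:kernel}
For every $n$, the sequence
\begin{align*}
0\longrightarrow\ZZ\xrightarrow{\ m\mapsto m[1]\ }\cB(\Pu(y))\xrightarrow{\ \delta\ }\textstyle\bigwedge^2\Pu(y)
\end{align*}
is exact.
\end{Theorem}

We apply it in the setting of \cite{Nak11}. Let $B=(b_{ij})$ be a skew symmetrizable $n\times n$ integer matrix, and let $\tilde d_i$ be positive integers with $b_{ij}\tilde d_j=-b_{ji}\tilde d_i$. Consider the cluster algebra with initial seed $(B,x,y)$ and coefficients in $\Pu(y)$.

Let $(k_0,\dots,k_{\Omega-1})$ be a \emph{period} of this seed. That is, the successive mutations at these indices return the seed to itself, possibly up to a permutation of the indices. Let $Y_t$ be the $k_t$th coefficient of the seed just before the mutation at $k_t$. By sign coherence \cite{GHKK18}, the tropical coefficient of $Y_t$ is a nontrivial Laurent monomial in $y$ whose exponents are all nonnegative or all nonpositive. Let $\tilde N_-$ be the sum of $\tilde d_{k_t}$ over those $t$ for which they are nonpositive.

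\begin{Theorem}[Finite reducibility]\label{thm:period}
For every period, there are finitely many $u_j,v_j\in\Pu(y)$ such that \eqref{eq:main} holds in the free abelian group on $\Pu(y)$.
\end{Theorem}

\begin{Corollary}\label{cor:semifield}
Let $\ell$ be a map from any semifield $\PP$ to any abelian group, and suppose that $\ell$ vanishes on all $R(u,v)$ with $u,v\in\PP$. Then, for every period and every choice of initial coefficients in $\PP$,
\begin{align*}
\sum_{t=0}^{\Omega-1}\tilde d_{k_t}\ell(Y_t)=2\tilde N_-\,\ell(1).
\end{align*}
\end{Corollary}

The reduction also applies to identities which do not come from cluster algebras.

\begin{Corollary}\label{cor:all}
Let $u_i\in\Pu(y)$ and $n_i\in\ZZ$. The function $\sum_in_i\tilde L(u_i)$ is constant on $\RR_{>0}^n$ if and only if
\begin{align*}
\sum_in_i\bigl([u_i]-[u_i(1,\dots,1)]\bigr)
\end{align*}
is a finite sum of elements $\pm R(u,v)$ with $u,v\in\Pu(y)$.
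\end{Corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Clearly $\delta[1]=0$. The element $[1]$ has infinite order, because $\tilde L$, evaluated at any positive point, is a homomorphism on $\cB(\Pu(y))$ sending it to $\pi^2/12$.

By Proposition \ref{prop:polytope}, it remains to show that any $\xi\in\cB(\PP_\Pi)$ with $\delta\xi=0$ is a multiple of $[1]$. By Lemma \ref{lem:parity}, we may assume $\iota(\xi)\in B(F)$. Lemmas \ref{lem:lift} and \ref{lem:sym} then show that $\binom{N+1}{3}\xi$ lies in the image of $c_N$ for every $N\ge2$.

Let $\mathcal C$ be the image of $\cB(\QQ_{>0})$ in $\cB(\PP_\Pi)$. The map $c_N$ sends the image of $H_3(\mathcal Y_N(\QQ))$ into $\mathcal C$. It kills the image of $H_3(\sT_N)$, because these classes are supported over the single vertex $w_0$ of $X_N$. By Proposition \ref{prop:H3},
\begin{align*}
\binom{N+1}{3}\xi\in\mathcal C\qquad\text{for all large }N.
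\end{align*}
The third difference of the sequence $\binom{N+1}{3}$ is $1$, so $\xi\in\mathcal C$. Thus $\xi$ is the image of its own value $\xi(q)\in\cB(\QQ_{>0})$. We have $\delta(\xi(q))=0$, and Proposition \ref{prop:Q} gives $\xi(q)\in\ZZ\cdot[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period} and Corollary \ref{cor:semifield}]
The element $\xi=\sum_t\tilde d_{k_t}[Y_t]$ satisfies $\delta\xi=0$. This is the constancy condition of \cite[Proposition 6.3 and \S6.5]{Nak11}, which is unconditional by \cite{GHKK18}; see \cite[Proposition 3.13]{Nak24}. By Theorem \ref{thm:kernel}, $\xi=m[1]$ in $\cB(\Pu(y))$ for an integer $m$.

To find $m$, we apply $\tilde L$ and let all $y_i$ tend to $0$, as in \cite{Cha05,Nak11}. Each $Y_t$ is its tropical coefficient times a ratio of $F$-polynomials with constant term $1$ \cite{FZ07,GHKK18}. So $\tilde L(Y_t)$ tends to $0$ or $\pi^2/6$ according as the tropical coefficient is positive or negative. Hence $m=2\tilde N_-$.

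The corollary follows by applying the homomorphism $\Pu(y)\to\PP$ to \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The ``if'' part is Abel's identity. Conversely, let $\xi=\sum_in_i[u_i]$, and suppose that $\tilde L(\xi)$ is constant. Let $P_a$ be the distinct irreducible polynomials occurring in the $u_i$ and $1+u_i$, normalized to be positive on $\RR^n_{>0}$. In the exterior square of the group which they generate together with $\QQ_{>0}$, write
\begin{align*}
\delta\xi=\sum_{a<b}m_{ab}P_a\wedge P_b+\sum_bc_b\wedge P_b+\omega,
\end{align*}
where $c_b\in\QQ_{>0}$ and $\omega\in\bigwedge^2\QQ_{>0}$. Put $m_{ba}=-m_{ab}$ and $m_{aa}=0$. Since $2\,d\tilde L(u)=\log(1+u)\,d\log u-\log u\,d\log(1+u)$, we have
\begin{align*}
\sum_b\Bigl(\log c_b+\sum_am_{ab}\log P_a\Bigr)d\log P_b=0.
\end{align*}
The forms $d\log P_b$ are linearly independent over $\mathbb C$. Monodromy around $P_a=0$ gives $m_{ab}=0$, and then $c_b=1$.

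Thus $\delta\xi=\omega=\delta(\xi(1,\dots,1))$. This equality holds in $\bigwedge^2\Pu(y)$, as all the groups involved are torsion free. By Theorem \ref{thm:kernel}, $\xi-\xi(1,\dots,1)=m[1]$ for some $m$. Evaluating $\tilde L$ at $y=(1,\dots,1)$ gives $m=0$.
\end{proof}

\subsection{Concluding remark}

The proof shows that the elements $u_j,v_j$ in \eqref{eq:main} exist, but it gives no estimate of their number or their degrees. It also says nothing about the quantum dilogarithm identities. We end with the first of these questions.

\begin{Problem}
Bound the number of pentagon relations needed in \eqref{eq:main} in terms of $B$ and the length of the period.
\end{Problem}

\end{document}
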